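\documentclass[11pt]{amsart}

\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Linf}{$L_\infty$}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gg}{\mathfrak{g}}
\newcommand{\LL}{\widetilde{\mathsf{Lie}}}
\renewcommand{\L}{\mathsf{Lie}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\ohat}{\mathbin{\widehat{\otimes}}}
\newcommand{\DR}{\Omega}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sy}{\mathsf{y}}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}

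\begin{document}

\title{The range of naturality of higher holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

The subject of this article is the naturality of Getzler's higher
holonomy \cite{Holonomy}. We follow the conventions of that paper, and
work over a field $\F$ of characteristic zero.

A \textbf{curved \Linf-algebra} is a graded vector space with a
complete filtration $L=F^1L\supset F^2L\supset\ldots$ and filtered
graded symmetric brackets $\{x_1,\ldots,x_k\}$, $k\ge0$, of degree
$1$, subject to the generalized Jacobi identities. Its
\textbf{Maurer--Cartan locus} $\MC(L)$ is the set of zeros in $L^0$ of
\begin{equation*}
  \CF(x) = \sum_{k=0}^\infty \frac{1}{k!} \{x^{\otimes k}\} .
\end{equation*}
A \textbf{morphism} $f:L\to M$ has multilinear components $f_{(k)}$,
$k\ge0$, and is \textbf{strict} when all but $f_{(1)}$ vanish. We
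write $\LL$ for the category with all morphisms, and $\L$ for the
category with strict morphisms.

If $A$ is a non-negatively graded dg commutative algebra, the set
$\MC(A\ohat L)$ is a functor of $A$ and of $L\in\LL$; a morphism acts
by $f(x)=\sum_k f_{(k)}(x,\ldots,x)/k!$. When the \Linf-algebras under
discussion lie in negative degrees, $\{\}$ and $f_{(0)}$ vanish, and
we do not require $A$ to have a unit.

Let $\DR_n$ be the algebra of polynomial differential forms on the
simplex $\triangle^n$, with barycentric coordinates
$t_0,\ldots,t_n$. The Whitney forms $\omega_\sigma$, indexed by the
faces $\sigma$ of $\triangle^n$, span a subcomplex $W_n$ isomorphic to
the complex of normalized cochains. Integration over faces defines a
projection $p:\DR_\bullet\to W_\bullet$. Dupont's homotopy $s$ is a
simplicial operator on $\DR_\bullet$ of degree $-1$ such that
\cite{Dupont,Linf}
\begin{equation*}
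  ds+sd = 1-p , \qquad s^2=ps=sp=0 .
\end{equation*}

\begin{definition}
  The \textbf{nerve} of $L$ (Hinich \cite{Hinich}) and its
  \textbf{gauge-fixed nerve} (Getzler \cite{Linf}) are the Kan
  complexes
  \begin{align*}
    \MC_\bullet(L) &= \MC(\DR_\bullet\ohat L) , &
    \gamma_\bullet(L) &= \{ x\in\MC_\bullet(L) \mid sx=0 \} .
  \end{align*}
\end{definition}

The main theorem of \cite{Holonomy} states that the inclusion of
$\gamma_\bullet(L)$ in $\MC_\bullet(L)$ has a retraction $\rho$, the
\textbf{holonomy}, which is natural for strict morphisms. Since
$\MC_\bullet$ is a functor on $\LL$, one would like to remove the word
``strict.'' We determine the ranges of degrees in which this can be
done.

For $-\infty\le r\le\ell\le\infty$, let $\LL(r,\ell)\subset\LL$ be the
full subcategory of algebras concentrated in degrees $[-\ell,-r]$. We
say that $\gamma_\bullet$ \textbf{extends} to a full subcategory of
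$\LL$ if some functor from this subcategory to simplicial sets agrees
with $\gamma_\bullet$ on objects and on strict morphisms. Nothing else
is assumed of the extension. Let
\begin{equation*}
  N(r) = \max\bigl(1,\min(3r+1,4r-2)\bigr) =
  \begin{cases}
    1 , & r\le0 , \\
    2 , & r=1 , \\
    6 , & r=2 , \\
    3r+1 , & r\ge3 .
  \end{cases}
\end{equation*}

\begin{theorem}
  \label{main}
  The following are equivalent.
  \begin{enumerate}[1)]
  \item $\ell\le N(r)$.
  \item The functor $\gamma_\bullet$ extends to $\LL(r,\ell)$.
  \item The functor $\gamma_\bullet$ extends to $\LL(r,\ell)$, and
    there is a morphism of simplicial dg commutative algebras
    $\alpha:B_\bullet\to\DR_\bullet$ with the following property. The
    inclusion of $\gamma_\bullet(L)$ in $\MC_\bullet(L)$ factors,
    naturally for strict morphisms, into homotopy equivalences
    \begin{equation*}
      \gamma_\bullet(L) \xrightarrow{\ \iota\ } \MC(B_\bullet\ohat L)
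      \xrightarrow{\ \alpha\ } \MC_\bullet(L) ,
    \end{equation*}
    and $\iota$ has a retraction
    $R:\MC(B_\bullet\ohat L)\to\gamma_\bullet(L)$ that is a trivial
    fibration and is natural for all morphisms of $\LL(r,\ell)$.
  \end{enumerate}
  If $\ell\le\max(1,3r-1)$, one may take $B_\bullet$ to be a
  subalgebra of $\DR_\bullet$ and $R$ to be the restriction of $\rho$,
  so that $\gamma_\bullet(f)x=\rho(f(x))$. One may take $\alpha$ to be
  the identity of $\DR_\bullet$ if and only if $\ell\le\max(1,2r-1)$.
\end{theorem}

In particular, $\gamma_\bullet$ does not extend to $\LL$. On
pro-nilpotent Lie $\ell$-algebras, which form the category
$\LL(1,\ell)$, it extends precisely when $\ell\le2$. The proof that
2) implies 1) uses only finite-dimensional algebras without curvature,
and morphisms with $f_{(0)}=0$.

The two bounds have different origins. An extension of
$\gamma_\bullet$ makes the cochains of degree $r\le k<\ell$ into a dg
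commutative algebra, and we show that this is impossible if
$\ell>3r+1$. The bound $4r-2$ excludes two further cases. The case
$(r,\ell)=(1,3)$ conflicts with the quartic terms of the
Campbell--Hausdorff series, and the case $(2,7)$ with an identity from
the theory of fourfold Massey products.

Our second theorem gives what we can prove with no restriction on
degrees. Call a morphism \textbf{linear in negative degrees} if
$f_{(k)}(x_1,\ldots,x_k)=0$ whenever $k\ge2$ and some $x_i$ has
negative degree. These morphisms form a subcategory of $\LL$
containing $\L$, so the first part of the theorem contains
\cite[Theorem~1]{Holonomy}.

\begin{theorem}
  \label{general}
  \mbox{}
  \begin{enumerate}[1)]
  \item Morphisms that are linear in negative degrees preserve
    $\gamma_\bullet$. There is an isomorphism
    \begin{equation*}
      \MC_\bullet(L) \cong \gamma_\bullet(L) \times
      (s\DR_\bullet\ohat L)^{-1} ,
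    \end{equation*}
    natural for these morphisms, which takes $x\in\gamma_\bullet(L)$
    to $(x,0)$. The second factor is contractible.
  \item On the whole of $\LL$, the nerve has a subfunctor
    $\Gamma_\bullet$ such that
    $\gamma_\bullet(L)\subset\Gamma_\bullet(L)\subset\MC_\bullet(L)$
    are homotopy equivalences, and $\Gamma_n(L)$ is an algebraic
    subset of a finite-dimensional vector space whenever $L$ is
    finite-dimensional.
  \item The functor $\gamma_\bullet$ extends to the full subcategory
    of algebras with $F^{c+1}L=0$ if and only if $c\le2$. In that
    case, there is a retraction
    $\Gamma_\bullet(L)\to\gamma_\bullet(L)$ natural for all morphisms.
  \end{enumerate}
\end{theorem}

Getzler constructs $\rho$ by means of Berglund's perturbation theory
\cite{Berglund}. In the absence of curvature, the retraction appears
in the work of Bandiera \cite{Bandiera} and Robert-Nicoud \cite{RN},
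and Bandiera's formal Kuranishi theorem gives a product decomposition
as in Theorem~\ref{general}, natural for strict morphisms. \v Severa
and \v Sira\v n \cite{SS} construct a local deformation retraction in
the smooth setting, and deduce that gauge fixing is functorial up to
coherent homotopy. The first section below is a variant of these
arguments.

Robert-Nicoud and Vallette \cite{RV} make $\gamma_\bullet$ functorial
for their $\infty_\pi$-morphisms, which carry more data than the
morphisms of $\LL$. Robert-Nicoud and Wierstra \cite{RW} show that
their actions of homotopy morphisms on the two arguments of a
convolution \Linf-algebra do not combine to a bifunctor. These results
do not decide whether $\gamma_\bullet$ extends to $\LL$, and we know
of no earlier determination of the range in which it does.

\section*{Gauges}

We use the following consequences of the Dold--Kan and
Eilenberg--Zilber theorems. If $V$ is a simplicial vector space, the
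complex $\Hom(V,W^*)$ of simplicial linear maps is dual to the
normalized chain complex of $V$. Contractible simplicial vector spaces
are injective, admit linear simplicial contractions, and are closed
under passage to summands and under tensor product with any simplicial
vector space. Each $\DR^k_\bullet$ is contractible \cite{BG}, hence so
are its summands $W^k_\bullet$ and $s\DR^{k+1}_\bullet$.

Let $Z^k\subset W^k$ be the space of cocycles. Its normalized chain
complex is $\F$, in degree $k$. Since $d\omega_{i_0\ldots i_k}$ is a
nonzero multiple of $dt_{i_0}\ldots dt_{i_k}$, the elements of $Z^k$
are the $k$-forms with constant coefficients. In particular, $Z$ is a
subalgebra of $\DR$.

\begin{definition}
  A \textbf{gauge} on a dg commutative algebra $A$ is a linear map $h$
  of degree $-1$ with $h^2=0$ and $hdh=h$. We write $p_h$ for the
  projection $1-dh-hd$, and
  \begin{equation*}
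    \MC(A\ohat L,h) = \{ x\in\MC(A\ohat L) \mid hx=0 \} .
  \end{equation*}
\end{definition}

We have $\ker h=p_hA\oplus hA$ and $p_hA=\ker h\cap\ker hd$. For
$x\in(A\ohat L)^0$, let
\begin{equation*}
  d_x\lambda = \sum_{k=0}^\infty \frac{1}{k!} \{x^{\otimes k},\lambda\} .
\end{equation*}
The Jacobi identities imply the Bianchi identity $d_x\CF(x)=0$. Since
$h$ anticommutes with the linear bracket of $L$, we have
\begin{equation}
  \label{linear}
  h\{\lambda\} = \lambda-p_h\lambda \quad\text{if } h\lambda=0 .
\end{equation}
The operator $d_x$ differs from the linear bracket by terms that raise
the filtration. It follows by induction on the filtration that
\begin{equation}
  \label{rigid}
  h\lambda = p_h\lambda = hd_x\lambda = 0
  \quad\Longrightarrow\quad \lambda=0 .
\end{equation}

A \textbf{homotopy} is a Maurer--Cartan element $x(t)+dt\,\lambda(t)$
of $(\DR_1\otimes A)\ohat L$; the equations are $\CF(x(t))=0$ and
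$\dot x=d_x\lambda$. Given $x\in\MC(A\ohat L)$ and a constant
$\lambda\in(A\ohat L)^{-1}$, Picard iteration gives a unique solution
$x(t)$ of the second equation with $x(0)=x$. The first equation then
holds as well, since the $dt$ component of the Bianchi identity is a
homogeneous linear differential equation for $\CF(x(t))$. We write
$x^\lambda=x(1)$. Note that $(x^\lambda)^{-\lambda}=x$.

\begin{lemma}
  \label{retraction}
  For each $x\in\MC(A\ohat L)$, there is a unique
  $\lambda\in(hA\ohat L)^{-1}$ such that $hx^\lambda=0$. Setting
  $R(x)=x^\lambda$, the map $x\mapsto(R(x),\lambda)$ is a bijection
  \begin{equation*}
    \MC(A\ohat L) \cong \MC(A\ohat L,h) \times (hA\ohat L)^{-1} .
  \end{equation*}
  It is natural for morphisms of algebras $A$ that commute with the
  gauges.
\end{lemma}
\begin{proof}
  If $\lambda-\lambda'\in F^q$, then
  $x^\lambda-x^{\lambda'}\equiv\{\lambda-\lambda'\}$ modulo $F^{q+1}$.
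  By \eqref{linear}, the map $\lambda\mapsto\lambda-hx^\lambda$ is a
  contraction of the complete space $(hA\ohat L)^{-1}$, so it has a
  unique fixed point. The inverse bijection is
  $(y,\lambda)\mapsto y^{-\lambda}$, and naturality follows from
  uniqueness.
\end{proof}

If $hx=0$, then $\lambda=0$, so $R$ is a retraction. If $A_\bullet$
and $h$ are simplicial and each $A^k_\bullet$ is contractible, the
second factor is contractible. In this case $R$ is a trivial
fibration, and $\MC(A_\bullet\ohat L,h)$ is a strong deformation
retract of $\MC(A_\bullet\ohat L)$.

The next lemma is Kuranishi's argument, as in \cite{Linf,Bandiera}.

\begin{lemma}
  \label{compare}
  Let $\alpha:A\to A'$ be a morphism that commutes with gauges $h$ and
  $h'$ and maps $p_hA$ isomorphically to $p_{h'}A'$. Then $\alpha$
  induces a bijection $\MC(A\ohat L,h)\cong\MC(A'\ohat L,h')$.
\end{lemma}
\begin{proof}
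  Let $w\in(p_hA\ohat L)^0$. By \eqref{linear}, the conditions $hx=0$,
  $h\CF(x)=0$ and $p_hx=w$ are together equivalent to
  \begin{equation}
    \label{Kuranishi}
    x = w - \sum_{k\ne1} \frac{1}{k!} \, h\{x^{\otimes k}\} ,
  \end{equation}
  which has a unique solution $x(w)$. By \eqref{rigid} and the Bianchi
  identity, $x(w)$ is a Maurer--Cartan element if and only if
  $p_h\CF(x(w))=0$. This description is compatible with $\alpha$.
\end{proof}

\section*{Natural holonomy}

The following criterion is the source of the positive assertions of
Theorem~\ref{main}.

\begin{proposition}
  \label{criterion}
  Let $h$ be a gauge on $B$. Suppose that $B$ has a dg ideal $J$
  containing $hB$, such that $J\cap p_hB$ vanishes in degrees less
  than $\ell$. If $f:L\to M$ is a morphism of algebras concentrated in
  degrees $\ge-\ell$, then
  \begin{equation*}
    R(f(x)) = R(f(R(x))) , \qquad x\in\MC(B\ohat L) .
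  \end{equation*}
  Consequently, $f\mapsto R\circ f$ makes $\MC(B\ohat L,h)$ into a
  functor for which $R$ is natural. On strict morphisms, this is the
  usual functor.
\end{proposition}
\begin{proof}
  Call a homotopy a \textbf{$J$-homotopy} if its image in
  $(\DR_1\otimes B/J)\ohat L$ is constant, that is, lies in
  $(B/J)\ohat L$. Morphisms of $\LL$ take $J$-homotopies to
  $J$-homotopies. Since $hB\subset J$, the homotopy from $x$ to $R(x)$
  is a $J$-homotopy. It is therefore enough to show that $R$ takes the
  same value at the two ends of a $J$-homotopy $X$.

  Apply Lemma~\ref{retraction} to $\DR_1\otimes B$, with the gauge
  $1\otimes h$. We obtain a homotopy
  \begin{equation*}
    R(X) = y(t)+dt\,\lambda(t)
  \end{equation*}
  joining the values of $R$ at the ends of $X$, with
  $hy=h\lambda=0$. It is congruent to $X$ modulo $J$, so $\lambda$ has
  coefficients in $J$. These coefficients have degree less than
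  $\ell$, because $\lambda$ has total degree $-1$. Now
  $p_h\equiv1$ modulo $J$, so $p_hJ\subset J\cap p_hB$, and hence
  $p_h\lambda=0$. Finally, $hd_y\lambda=h\dot y=0$. By \eqref{rigid},
  $\lambda=0$, and $y(t)$ is constant.
\end{proof}

For $r\ge1$, let
\begin{equation*}
  A = W^{\ge r} + s\DR^{2r} + \DR^{\ge2r} .
\end{equation*}
This is a simplicial dg subalgebra of $\DR$, stable under $s$, and
each $A^k$ is contractible. Its cohomology is $Z^r$, in degree $r$. If
$L$ lies in degrees $\le-r$, equation \eqref{Kuranishi} shows that
$\MC(A_\bullet\ohat L,s)=\gamma_\bullet(L)$.

\begin{proposition}
  \label{low}
  If $\ell\le\max(1,3r-1)$, statement 3) of Theorem~\ref{main} holds
  with $B\subset\DR$, and $R$ is the restriction of $\rho$.
\end{proposition}
\begin{proof}
  If $\ell\le1$, take $B=\DR$, and let $J$ be the kernel of
  restriction to the vertices. Otherwise, take $B=A$ and
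  $J=(A\cap\ker p)+A^{\ge\ell}$. This is an ideal: $A\cap\ker p$ lies
  in degrees $\ge2r-1$, so its product with $A$ lies in degrees
  $\ge3r-1\ge\ell$. In both cases, Proposition~\ref{criterion} applies
  with $h=s$.

  In \cite{Holonomy}, $\rho$ is induced by an \Linf-endomorphism
  $e=i_\mu p_\mu$ of $\DR_n\ohat L$. On Chevalley--Eilenberg chains,
  with codifferential $\delta$, it equals
  $1-\delta\mathbf{h}_\mu-\mathbf{h}_\mu\delta$. The operator
  $\mathbf{h}_\mu$ acts on coefficients through $d$, $p$, $s$ and the
  product, and each of its terms has a tensor factor in the image of
  $s$. Thus $e$ restricts to $B_n\ohat L$, and is the identity modulo
  $J$. It takes the $J$-homotopy from $x$ to $R(x)$ to a $J$-homotopy
  from $\rho(x)$ to $\rho(R(x))=R(x)$. Both ends lie in $\gamma_n(L)$,
  so they are equal by the proof of Proposition~\ref{criterion}.
\end{proof}

There remain the cases $\ell=3r$ with $r\ge2$, and $\ell=3r+1$ with
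$r\ge3$. Consider the complex
\begin{equation*}
  C = W^{\ge r}/W^{\ge\ell} .
\end{equation*}
The Whitney product $m_0(a,b)=p(ab)$ is graded commutative and
satisfies the Leibniz rule (see Wilson \cite{Wilson}). If $\ell=3r$,
it makes $C$ into a simplicial dg commutative algebra, since triple
products vanish. If $\ell=3r+1$, it must be corrected. We use for this
a product based at the first vertex, like that of combinatorial
differential forms \cite{BM}. Write $S^2$ for the graded symmetric
square.

\begin{lemma}
  \label{product}
  If $r\ge2$, then $m_0:S^2W^{\ge r}\to W^{\ge r}$ is homotopic,
  as a map of complexes of simplicial vector spaces, to a product $m$
  that is associative on $W^r\otimes W^r\otimes W^r$.
\end{lemma}
\begin{proof}
  Let $\ev:\DR_n\to Z_n$ be the algebra homomorphism that evaluates
  the coefficients of a form at the vertex $0$. It commutes with the
  simplicial operators that preserve this vertex, and these include
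  the degeneracies. Hence there is a unique simplicial linear map
  $\star:W^i\otimes W^j\to W^{i+j}$ such that
  \begin{equation*}
    \int_{\triangle^{i+j}} a\star b = \int_{\triangle^{i+j}} \ev(a)\ev(b) .
  \end{equation*}
  For $c\in W^k$, the form $\ev(c)$ is the unique constant form having
  the same integrals as $c$ over the $k$-faces that contain $0$. Thus
  $\ev(a\star b)=\ev(a)\ev(b)$. It follows that $\star$ is associative
  and graded commutative, and agrees with $m_0$ on $Z\otimes Z$.

  Let $\Sigma_{i,j}$ be the summand of $S^2W^{\ge r}$ spanned by
  $W^i\otimes W^j$. Since $r+1<2r$, the maps
  \begin{align*}
    d &: \Sigma_{r,r} \to \Sigma_{r,r+1} , &
    d &: \Sigma_{r,2r} \to \Sigma_{r+1,2r}\oplus\Sigma_{r,2r+1}
  \end{align*}
  have kernels $S^2Z^r$ and $Z^r\otimes Z^{2r}$, on which $\star-m_0$
  vanishes. Since $W^{2r}$ and $W^{3r}$ are injective, there is a
  simplicial map $H$ of degree $-1$ such that $Hd=\star-m_0$ on
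  $\Sigma_{r,r}$ and $\Sigma_{r,2r}$, and $H$ vanishes on every
  summand other than $\Sigma_{r,r+1}$, $\Sigma_{r+1,2r}$ and
  $\Sigma_{r,2r+1}$. Then $m=m_0+dH+Hd$ agrees with $\star$ on
  $\Sigma_{r,r}$ and $\Sigma_{r,2r}$.
\end{proof}

When $\ell=3r+1$, we give $C$ the product $m$. In both cases, $C$ is
now a simplicial dg commutative algebra, whose product we denote by a
dot.

Let $\alpha:B\to A$ be the cobar-bar resolution of the commutative
algebra $A$ \cite[\S11.3]{LV}, formed in each simplicial degree. We
need the following of its properties. The algebra $B$ is the free
non-unital graded commutative algebra on $\bigoplus_{j\ge1}Y_j$, where
$Y_1=A$, $Y_2=(S^2A)[1]$, and $Y_j$ is a natural summand of the
complex $A^{\otimes j}[j-1]$. The differential on $Y_j$ is $d_0+d_1$.
Here $d_0$ is the internal differential, and $d_1$ is a sum of terms
that either multiply two entries or cut a tensor into a product of two
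shorter ones. The map $\alpha$ is a quasi-isomorphism, and is the
identity on $Y_1$. Note that each $B^k_\bullet$ is contractible.

\begin{lemma}
  \label{beta}
  If $\ell=3r$ and $r\ge2$, or $\ell=3r+1$ and $r\ge3$, the map
  $p:A\to C$ extends to a morphism of simplicial dg algebras
  $\beta:B\to C$.
\end{lemma}
\begin{proof}
  Suppose that $\beta$ has been defined on the subalgebra generated by
  $Y_1,\ldots,Y_{j-1}$. Then $o_j=\beta d_1:Y_j\to C$ is a chain map
  of degree $1$, and extending $\beta$ to $Y_j$ amounts to choosing a
  null-homotopy $\beta_j$ of $o_j$ compatible with the simplicial
  operators.

  Up to sign, $o_2(a,b)=p(ab)-pa\cdot pb$. The complex $S^2A$ is the
  direct sum of $S^2W^{\ge r}$ and a complex with a simplicial
  contracting chain homotopy. On $S^2W^{\ge r}$, the map $o_2$ is zero
  if $\ell=3r$, and null-homotopic by Lemma~\ref{product} if
  $\ell=3r+1$. Thus $\beta_2$ exists. If $\ell=3r$, we choose it to
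  vanish on $S^2W^{\ge r}$.

  The complex $Y_3$ begins in degree $3r-2$. The space $Q$ of cocycles
  in that degree is a summand of $(Z^r)^{\otimes3}$, and the inclusion
  $Q\to Y_3$ is a quasi-isomorphism by the K\"unneth theorem. As $C$
  is a bounded complex of injectives, it suffices to show that
  $o_3:Q\to W^{3r-1}$ is a coboundary in $\Hom(Q,C)$. If $\ell=3r$, it
  vanishes: each term of $d_1$ on $Q$ contains a factor in $Y_2$ whose
  two entries lie in the subalgebra $Z$, and $\beta_2$ kills this
  factor. If $\ell=3r+1$, then $C^{3r}=W^{3r}$, so $o_3|_Q$ is a
  cocycle of degree $3r-1$ in $\Hom(Q,W^*)$. By the Eilenberg--Zilber
  theorem, the cohomology of this complex is concentrated in degree
  $3r$. Thus $\beta_3$ exists.

  For $j\ge4$, the map $o_j$ takes values in degrees at least
  $j(r-1)+2\ge4r-2\ge\ell$, where $C$ vanishes. We take $\beta_j=0$.
\end{proof}

\begin{proposition}
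  \label{positive}
  If $\ell\le N(r)$, then statement 3) of Theorem~\ref{main} holds.
\end{proposition}
\begin{proof}
  By Proposition~\ref{low}, we may assume the hypotheses of
  Lemma~\ref{beta}. As a complex, $B=A\oplus\ker\alpha$. The second
  summand is an acyclic complex of injectives, bounded below, so it
  has a simplicial contracting homotopy of square zero. Adding this to
  $s$, we obtain a gauge $h$ on $B$ with $p_hB=W^{\ge r}$ and
  $\alpha h=s\alpha$. By Lemma~\ref{compare}, $\alpha$ identifies
  $\MC(B_\bullet\ohat L,h)$ with $\gamma_\bullet(L)$. This defines
  $\iota$.

  Regard $\beta$ as a map of graded spaces from $B$ to
  $W^{\ge r}\subset B$, vanishing in degrees $\ge\ell$, and put
  $h'=(1-\beta)h$. Since $h\beta=hd\beta=0$, the map $h'$ is a gauge.
  Since $hB\cap W^{\ge r}=0$, it has the same kernel as $h$. Hence
  $p_{h'}B=W^{\ge r}$ and
  $\MC(B_\bullet\ohat L,h')=\MC(B_\bullet\ohat L,h)$. The dg ideal
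  $J=\ker\beta$ contains $h'B$, and meets $W^{\ge r}$ in $W^{\ge\ell}$.
  By Proposition~\ref{criterion}, the retraction $R$ associated to
  $h'$ defines an extension of $\gamma_\bullet$ for which it is
  natural.

  By the remark following Lemma~\ref{retraction}, $R$ is a trivial
  fibration, and $\iota$ and $\alpha\iota$ are homotopy equivalences.
  Hence so is $\alpha$.
\end{proof}

\section*{Products of cochains}

In this section, $0\le r\le\ell<\infty$, and we suppose that an
extension of $\gamma_\bullet$ to $\LL(r,\ell)$ is given.

We describe a finite-dimensional \Linf-algebra $L$ by its
Chevalley--Eilenberg algebra $\CO(L)$. This is a free graded
commutative algebra on generators with degrees in $[r,\ell]$. The
filtration is specified by giving each generator a positive weight, in
such a way that the differential does not increase weight. A dg
algebra map $f^*:\CO(M)\to\CO(L)$ that does not increase weight
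defines a morphism $f:L\to M$, which is strict if $f^*$ is linear. All
polynomials below have zero constant term. An element of
$\gamma_n(L)$ is a dg algebra map $\CO(L)\to\DR_n$ that takes the
generators into $\ker s$.

Let $K_k$ have one closed generator of degree $k$, and for $k<\ell$
let $E_k$ have generators $\sa$ and $d\sa$, with $\sa$ of degree
$k$. Then
\begin{align*}
  \gamma_\bullet(K_k) &= Z^k_\bullet , &
  \gamma_\bullet(E_k) &= W^k_\bullet .
\end{align*}
The weight of the generators is immaterial, since raising it is a
strict morphism that induces the identity on $\gamma_\bullet$.

A polynomial $\phi\in\CO(L)$ of degree $k<\ell$ defines a morphism
$L\to E_k$, and a closed polynomial of degree $k\le\ell$ defines a
morphism $L\to K_k$. Denote the image of $x\in\gamma_n(L)$ under the
induced map by $\phi[x]\in W^k_n$. The two definitions agree when both
apply, since $K_k\to E_k$ is strict.

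The functor $\gamma_\bullet$ preserves products, and the projections,
addition, scalar multiplication and $d:E_k\to K_{k+1}$ are strict
morphisms. Hence $\phi[x]$ is linear in $\phi$, and
$(d\phi)[x]=d(\phi[x])$. Define simplicial maps
\begin{align*}
  W^i\times W^j &\to W^{i+j} \quad (i+j<\ell) , &
  Z^i\times Z^j &\to Z^\ell \quad (i+j=\ell) ,
\end{align*}
for $i,j\ge r$ by $a\cdot b=(\sa\sbb)[(a,b)]$, where $\sa$ and $\sbb$
are the generators of degrees $i$ and $j$ of the two factors of
$E_i\times E_j$, respectively $K_i\times K_j$. By functoriality,
\begin{equation}
  \label{multiplicative}
  (\phi\psi)[x] = \phi[x]\cdot\psi[x]
\end{equation}
if $\phi\psi$ has degree less than $\ell$, or has degree $\ell$ and
both factors are closed. It follows that the product is bilinear, and
makes $W^{\ge r}/W^{\ge\ell}$ into a simplicial dg commutative
algebra. It is also commutative and associative on cocycles in total
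degree $\ell$.

\begin{lemma}
  \label{primitive}
  Let $i,j\ge r$ and $1\le i+j\le\ell$. Let $P$ have closed generators
  $\su$ and $\sv$ of degrees $i$ and $j$, and a generator $\sy$ with
  $d\sy=\su\sv$. There is a map of simplicial sets
  $g:Z^i\times Z^j\to W^{i+j-1}$ such that
  \begin{align*}
    \sy[(u,v,y)] &= y+g(u,v) , & dg(u,v) &= u\cdot v-uv .
  \end{align*}
\end{lemma}
\begin{proof}
  Since $Z$ is a subalgebra, $\gamma_\bullet(P)$ consists of the
  triples $(u,v,y)\in Z^i\times Z^j\times W^{i+j-1}$ with $dy=uv$, and
  it maps onto $Z^i\times Z^j$. Translation of $\sy$ is a strict
  morphism $P\times K_{i+j-1}\to P$. Therefore
  $\sy[(u,v,y+z)]=\sy[(u,v,y)]+z$ for every cocycle $z$, and
  $\sy[(u,v,y)]-y$ depends only on $u$ and $v$. The second formula
  follows from \eqref{multiplicative}.
\end{proof}

Put $\bar t_k=t_k+\cdots+t_n$ for $1\le k\le n$. For a sequence
$S=(s_1,\ldots,s_i)$ in $\{1,\ldots,n\}$, let
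\begin{equation*}
  \xi_S = i!\, d\bar t_{s_1}\ldots d\bar t_{s_i} \in Z^i_n .
\end{equation*}
We identify sets with increasing sequences, and denote concatenation
by juxtaposition. The forms $\xi_S$ indexed by sets are a basis of
$Z_n$, and $\int\xi_{1\ldots n}=1$. Degeneracies act by increasing
injections of the indices. The face $\partial_0$ kills $d\bar t_1$,
the face $\partial_n$ kills $d\bar t_n$, and for $0<k<n$ the face
$\partial_k$ identifies $d\bar t_k$ with $d\bar t_{k+1}$.

The pair $(\xi_S,\xi_T)$ is pulled back from a simplex of dimension
$|S\cup T|$. Hence $\xi_S\cdot\xi_T=0$ if $S$ and $T$ meet, and
otherwise
\begin{equation*}
  \xi_S\cdot\xi_T = z(S,T)\,\xi_{ST} ,
\end{equation*}
where $z(S,T)\in\F$ depends only on the relative order of the sets $S$
and $T$.

We also use the basis of Whitney forms. By naturality,
$\omega_\sigma\cdot\omega_\tau$ involves only faces that contain
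$\sigma\cup\tau$. Counting vertices, we see that it vanishes if
$\sigma$ and $\tau$ are disjoint, and is a multiple of
$\omega_{\sigma\cup\tau}$ if they have a single vertex in common.

\begin{definition}
  A vertex $k$ of $\triangle^{i+j}$ is a \textbf{pivot} of type
  $(i,j)$ if there are faces $\sigma$ and $\tau$, of dimensions $i$
  and $j$, such that $\sigma\cap\tau=\{k\}$ and
  $\omega_\sigma\cdot\omega_\tau\ne0$.
\end{definition}

Consider the tensor
\begin{equation*}
  \theta_{i,j} = \sum \sgn(ST) \, \xi_S\otimes\xi_T ,
\end{equation*}
summed over the partitions of $\{1,\ldots,i+j\}$ with $|S|=i$ and
$|T|=j$. All of its faces vanish: $\partial_0$ and $\partial_{i+j}$
kill every term, and under the other faces the surviving terms cancel
in pairs. Hence its expansion in Whitney forms involves only terms
$\omega_\sigma\otimes\omega_\tau$ for which $\sigma\cup\tau$ contains
every vertex, that is, for which $\sigma\cap\tau$ is a single vertex.

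\begin{lemma}
  \label{pivot}
  Let $i,j\ge r$ and $1\le i+j\le\ell$.
  \begin{enumerate}[1)]
  \item The sum of $z(S,T)$ over the above partitions equals $1$.
  \item If $i+j<\ell$, there is a pivot of type $(i,j)$.
  \item If $i+j+r<\ell$, this pivot is unique.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The chain $\sum\sgn(ST)(\xi_S,\xi_T)$ is a normalized cycle of the
  simplicial set $Z^i\times Z^j$, being the shuffle product of the
  cycles $\xi_{1\ldots i}$ and $\xi_{1\ldots j}$. By
  Lemma~\ref{primitive}, the cochains $u\cdot v$ and $uv$ take the
  same value on it. These values are $\sum z(S,T)$ and $1$. This
  proves 1). It also shows that the product is nonzero on
  $\theta_{i,j}$, which proves 2).

  For 3), use 2) to choose faces $\nu$ and $\upsilon$ of
  $\triangle^{i+j+r}$, of dimensions $i+j$ and $r$, that meet in a
  single vertex $v$ and satisfy
  $\omega_\nu\cdot\omega_\upsilon\ne0$. Let $k$ be a pivot of type
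  $(i,j)$. Then $\omega_\nu$ is a nonzero multiple of a product
  $\omega_\sigma\cdot\omega_\tau$, where $\sigma,\tau\subset\nu$ meet
  in the $k$th vertex of $\nu$. By associativity and commutativity,
  $\omega_\sigma\cdot\omega_\upsilon$ and
  $\omega_\tau\cdot\omega_\upsilon$ are both nonzero. Thus
  $v\in\sigma\cap\tau$, and $k$ is the position of $v$ in $\nu$.
\end{proof}

\section*{Obstructions}

For $r=0$, the next argument reduces to the familiar fact that the cup
product on the cochains of an interval cannot be made commutative and
associative.

\begin{proposition}
  \label{first}
  For $r\ge0$, the functor $\gamma_\bullet$ does not extend to
  $\LL(r,3r+2)$.
\end{proposition}
\begin{proof}
  Suppose that it does. By Lemma~\ref{pivot}, there is a unique pivot
  $k$ of type $(r+1,r)$. By commutativity, it is also the only pivot
  of type $(r,r+1)$. We may therefore partition the vertices of
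  $\triangle^{2r+1}$ into two $r$-faces $\sigma$ and $\tau$, with
  $k\in\tau$ and $\omega_{\sigma\cup k}\cdot\omega_\tau\ne0$. Since
  $\sigma$ and $\tau$ are disjoint, the Leibniz rule gives
  \begin{equation*}
    0 = d(\omega_\sigma\cdot\omega_\tau)
    = \sum_{v\in\tau} \pm\,\omega_{\sigma\cup v}\cdot\omega_\tau
    + \sum_{v\in\sigma} \pm\,\omega_\sigma\cdot\omega_{\tau\cup v} .
  \end{equation*}
  Exactly one term on the right is nonzero, namely the one with $v=k$.
  This is a contradiction.
\end{proof}

\begin{proposition}
  \label{second}
  The functor $\gamma_\bullet$ does not extend to $\LL(1,3)$.
\end{proposition}
\begin{proof}
  Suppose that it does. Let $\Gg$ be the free nilpotent Lie algebra of
  class $4$ on generators $X$ and $Y$, filtered by its lower central
  series. Applying $\phi\mapsto\phi[x]$ to the generators of
  $\CO(\Gg)$, we associate to $x\in\gamma_n(\Gg)$ a cochain
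  $a\in W^1_n\otimes\Gg$. By \eqref{multiplicative}, it satisfies the
  Maurer--Cartan equation formed with the product
  $W^1\otimes W^1\to W^2$. If $n=1$, then $a=x$, because $x$ lies in
  the image of a strict morphism $K_1\to\Gg$.

  By \cite{Linf}, $\gamma_\bullet(\Gg)$ is the nerve of the group
  $\exp\Gg$, so it has a $2$-simplex with edges $X$, $Y$ and
  $U=\log(e^Xe^Y)$. The Maurer--Cartan equation for the associated
  cochain reads
  \begin{equation*}
    U = X + Y + c_1[X,Y] + c_2[U,Y] + c_3[X,U]
  \end{equation*}
  for certain constants $c_i\in\F$. Modulo terms of higher order in
  $Y$, we have $U=X+\psi(\ad X)Y$, where
  \begin{equation*}
    \psi(t) = \frac{t}{1-e^{-t}} = 1+\frac{t}{2}+\frac{t^2}{12}+O(t^4) .
  \end{equation*}
  Hence $\psi(t)\equiv1+(c_1+c_2)t+c_3t\psi(t)$ modulo $t^4$. The
  coefficient of $t^2$ gives $c_3=1/6$, while that of $t^3$ gives
  $c_3=0$.
\end{proof}

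\begin{proposition}
  \label{third}
  The functor $\gamma_\bullet$ does not extend to $\LL(2,7)$.
\end{proposition}
\begin{proof}
  Suppose that it does. For $2\le q\le4$, let $\pi_q$ be the sum of
  $z(S,T)$ over the partitions of $\{1,\ldots,q+2\}$ with $|S|=2$ and
  $1\in S$. Writing $T_a=\{2,\ldots,q+2\}\setminus\{a\}$, we have
  \begin{equation}
    \label{pi}
    \pi_q = \sum_{a=2}^{q+2} (-1)^a \int_{\triangle^{q+2}}
    \xi_{1a}\cdot\xi_{T_a} .
  \end{equation}
  By Lemma~\ref{pivot} and commutativity, $\pi_2=1/2$. On ordered
  partitions of $\{1,\ldots,6\}$ into three pairs, the function
  $z(S,T\cup U)\,z(T,U)$ has sum $1$, and is symmetric by
  associativity and commutativity. Hence $\pi_4=1/3$. We obtain a
  contradiction by showing that $\pi_3\in\{0,1/2\}$ and that
  $\pi_3=\pi_4$.

  \emph{Step 1: a second formula for $\pi_3$ and $\pi_4$.} Let
  $\eta_T$ be the cochain whose value on a face $\sigma$ is the value
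  of $\xi_T$ on the simplex $0\sigma$. Then $d\eta_T=\xi_T$, and the
  linear map $\xi_T\mapsto\eta_T$ commutes with the simplicial
  operators that preserve the vertex $0$. For
  $T=\{k_1<\cdots<k_q\}$, the value of $\xi_T$ on a face
  $(v_0,\ldots,v_q)$ is $1$ if
  \begin{equation*}
    v_0<k_1\le v_1<\cdots<k_q\le v_q ,
  \end{equation*}
  and $0$ otherwise. It follows that if $1\notin T$, then $\eta_{1T}$
  is obtained from $\xi_T$ by discarding the terms $\omega_\sigma$
  with $0\in\sigma$.

  We claim that for $q=2$ and $q=3$,
  \begin{equation}
    \label{Stokes}
    \pi_{q+1} = \sum_{a=2}^{q+2} (-1)^a \int_{\triangle^{q+2}}
    \xi_{1a}\cdot\eta_{1T_a} .
  \end{equation}
  Indeed, put $T'_a=\{2,\ldots,q+3\}\setminus\{a\}$. By \eqref{pi},
  the Leibniz rule and Stokes's theorem,
  \begin{equation*}
    \pi_{q+1} = \sum_{a=2}^{q+3} \sum_{k=0}^{q+3} (-1)^{a+k}
    \int_{\triangle^{q+2}} \partial_k\xi_{1a}\cdot\partial_k\eta_{T'_a} .
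  \end{equation*}
  For $k=0$ and $k=q+3$, one of the two factors vanishes. For
  $2\le k\le q+2$, the second factor vanishes unless $a=k$ or $a=k+1$,
  and these two terms cancel. For $k=1$, the term with $a=2$ vanishes,
  and the others give \eqref{Stokes}.

  \emph{Step 2: $\pi_3$ equals $0$ or $1/2$.} Divide the terms
  $\omega_\sigma\otimes\omega_\tau$ of $\theta_{2,2}$ into three
  groups, according as $0\notin\tau$, $0\notin\sigma$, or
  $\sigma\cap\tau=\{0\}$. If $1\in T$, every face occurring in $\xi_T$
  contains $0$. Thus the sum of the first group is
  $\sum_a(-1)^a\xi_{1a}\otimes\eta_{1T_a}$, and by \eqref{Stokes} its
  product has integral $\pi_3$. By commutativity, the same is true of
  the second group. By Lemma~\ref{pivot}, the three groups together
  contribute $1$, and the pivot of type $(2,2)$ is unique. If this
  pivot is $0$, the first group contributes nothing, and $\pi_3=0$.
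  Otherwise the third group contributes nothing, and $2\pi_3=1$.

  \emph{Step 3: a Massey product identity.} Let
  $u_1,\ldots,u_4\in Z^2_n$ and $y_{12},y_{23},y_{34}\in W^3_n$
  satisfy $dy_{ij}=u_i\cdot u_j$. Then
  \begin{equation}
    \label{Massey}
    u_1\cdot(u_2\cdot y_{34}-u_4\cdot y_{23})
    + u_4\cdot(u_1\cdot y_{23}-u_3\cdot y_{12})
    = d(y_{12}\cdot y_{34}) .
  \end{equation}
  To see this, let $L$ have closed generators $\su_1,\ldots,\su_4$ of
  degree $2$, and generators $\sy_{12}$, $\sy_{23}$, $\sy_{34}$ with
  $d\sy_{ij}=\su_i\su_j$. The corresponding identity holds in
  $\CO(L)$, and the two expressions in parentheses on its left side
  are closed. By Lemma~\ref{primitive}, the forms $u_i$ and
  $y_{ij}-g(u_i,u_j)$ define an element $x\in\gamma_n(L)$ with
  $\su_i[x]=u_i$ and $\sy_{ij}[x]=y_{ij}$. Now apply
  \eqref{multiplicative}.

  \emph{Step 4: $\pi_3=\pi_4$.} There is a partition
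  $\{1,\ldots,7\}=D\sqcup E$ with $|D|=2$, $1\in E$ and $z(D,E)\ne0$.
  Indeed, Lemma~\ref{pivot} gives a partition into sets $S$, $S'$ and
  $T$ of sizes $2$, $2$ and $3$ such that
  \begin{equation*}
    \xi_S\cdot(\xi_{S'}\cdot\xi_T) = \xi_{S'}\cdot(\xi_S\cdot\xi_T) \ne 0 ,
  \end{equation*}
  and we take for $D$ one of $S$ and $S'$ that does not contain $1$.

  By \eqref{pi} and \eqref{Stokes} with $q=3$, it suffices to show
  that $\xi_{1a}\cdot(\eta_{1T_a}-\xi_{T_a})$ vanishes on
  $\triangle^5$ for each $a$. Pull this form back to $\triangle^7$ by
  the degeneracy that takes the indices $\{1,\ldots,5\}$ to $E$. After
  renaming the indices, we have $E=\{1,a\}\sqcup T$ and
  \begin{equation*}
    \xi_{1a}\cdot(\eta_{1T}-\xi_T) = \kappa\,\xi_E ,
  \end{equation*}
  and we must show that $\kappa=0$.

  Since $\pi_2\ne0$, there are $b\in T$ and a multiple $u_3$ of
  $\xi_{T\setminus b}$ such that $\xi_{1b}\cdot u_3=\xi_{1T}$. Put
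  \begin{align*}
    u_1 &= \xi_{1a} , & u_2 &= \xi_{1b} , & u_4 &= \xi_D , &
    y_{12} &= 0 , & y_{23} &= \eta_{1T}-\xi_T ,
  \end{align*}
  and let $y_{34}$ be any primitive of $u_3\cdot u_4$ in $W^3_7$.
  Since $u_1\cdot u_2=0$, Step~3 applies. The face $\partial_0$ kills
  $u_2$ and $y_{23}$, and hence kills the cocycle
  $u_2\cdot y_{34}-u_4\cdot y_{23}$. This cocycle is therefore a
  combination of forms $\xi_S$ with $1\in S$, and its product with
  $u_1$ vanishes. Equation \eqref{Massey} reduces to
  $\kappa\,\xi_D\cdot\xi_E=0$, so $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  By Proposition~\ref{positive}, 1) implies 3), and clearly 3) implies
  2). If $\ell>N(r)$, then $\LL(r,\ell)$ contains one of the
  categories of Propositions \ref{first}, \ref{second} and
  \ref{third}. Hence 2) implies 1). The assertion on $\rho$ is
  Proposition~\ref{low}.

  It remains to determine when $\alpha$ may be the identity. For
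  $\ell\le1$, this was the choice made in Proposition~\ref{low}. If
  $r\ge1$ and $\ell<2r$, every morphism of $\LL(r,\ell)$ is strict for
  reasons of degree, and Lemma~\ref{retraction} provides $R$. If
  $r\le0$ and $\ell\ge2$, there is no extension at all.

  Suppose finally that $r\ge1$ and $\ell\ge2r$, and that
  $R:\MC_\bullet\to\gamma_\bullet$ is a retraction natural for some
  extension. The nerve of $K_k$ is the space of closed $k$-forms. On
  it, $R$ is linear, since addition and scalar multiplication are
  morphisms. The difference $R-p$ is a normalized $k$-cocycle on
  $\MC_\bullet(K_k)/Z^k\cong s\DR^k_\bullet$. This space is
  contractible and vanishes in simplicial degrees less than $k$, so
  $R=p$. Naturality for the product $K_r\times K_r\to K_{2r}$ now
  implies that $p(uv)$ depends only on $pu$ and $pv$, for closed
  $r$-forms $u$ and $v$. In particular, $p(uv)=0$ if $pu=0$. But the
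  forms
  \begin{align*}
    u &= d(t_0\ldots t_{2r-1}\,dt_1\ldots dt_{r-1}) , &
    v &= dt_r\ldots dt_{2r-1}
  \end{align*}
  on $\triangle^{2r}$ satisfy $pu=0$ and $\int uv\ne0$, by Stokes's
  theorem.
\end{proof}

\section*{Arbitrary degrees}

We conclude with the proof of Theorem~\ref{general}. In this section,
$R$ is the retraction of Lemma~\ref{retraction} for the gauge $s$ on
$\DR_\bullet$. The second part uses a multiplicative filtration of
$\DR_\bullet$, a device familiar from tame de Rham theory \cite{CP}.

\begin{proof}[Proof of Theorem~\ref{general}]
  1) Let $f$ be linear in negative degrees, and let
  $x\in(\DR_n\ohat L)^0$. Then $f(x)-f_{(1)}x$ is a $0$-form, so
  $sf(x)=f_{(1)}sx$, and $f$ preserves $\gamma_\bullet$. An element
  $\lambda\in(s\DR_n\ohat L)^{-1}$ takes values in $L^{<0}$, so
  \begin{equation*}
    f\bigl(x(t)+dt\,\lambda\bigr) = f(x(t)) + dt\,f_{(1)}\lambda .
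  \end{equation*}
  Thus $f(x^\lambda)=f(x)^{f_{(1)}\lambda}$ for $x\in\MC_n(L)$, and
  the bijection of Lemma~\ref{retraction} is natural for $f$.

  2) Say that a simplicial vector space has finite type if it is
  finite-dimensional in each simplicial degree. A subspace of finite
  type of a contractible simplicial vector space lies in a
  contractible subspace of finite type: on normalized chains, adjoin
  its image under a contracting homotopy of square zero. We may
  therefore choose inductively graded simplicial subspaces
  \begin{equation*}
    0=U^{(1)}\subset U^{(2)}\subset\ldots\subset s\DR ,
  \end{equation*}
  contractible and of finite type, such that, with
  $\DR^{(q)}=W\oplus U^{(q)}\oplus dU^{(q)}$, the space $U^{(q)}$
  contains $s(\DR^{(i)}\DR^{(j)})$ whenever $i+j=q$. Each $\DR^{(q)}$
  is stable under $d$ and $s$, and the identity $1=p+ds+sd$ shows that
  $\DR^{(i)}\DR^{(j)}\subset\DR^{(i+j)}$.

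  Let $\Lambda_\bullet(L)\subset\DR_\bullet\ohat L$ be the closure of
  $\sum_q\DR^{(q)}_\bullet\otimes F^qL$. This is a curved
  \Linf-subalgebra, stable under $s$ and preserved by the components
  of every morphism. Thus $\Gamma_\bullet(L)=\MC(\Lambda_\bullet(L))$
  is a subfunctor of the nerve on $\LL$. It contains
  $\gamma_\bullet(L)$ by \eqref{Kuranishi}, and $\Lambda_n(L)$ is
  finite-dimensional if $L$ is. The iterations in the proof of
  Lemma~\ref{retraction} preserve $\Lambda_\bullet(L)$, so
  \begin{equation*}
    \Gamma_\bullet(L) \cong \gamma_\bullet(L) \times
    \bigl(s\Lambda_\bullet(L)\bigr)^{-1} .
  \end{equation*}
  A splitting of the filtration of $L$ identifies the second factor
  with $\prod_q(U^{(q)}\otimes\gr^qL)^{-1}$, which is contractible.

  3) Suppose that $F^3L=0$ and $F^3M=0$. If $\lambda$ has filtration
  $2$, then $x^\lambda=x+\{\lambda\}$. If $x\in\Gamma_n(L)$, then $sx$
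  has filtration $2$, since $\DR^{(1)}=W$. By \eqref{linear},
  $R(x)=x-\{sx\}$, and this is unchanged when $x$ is replaced by
  $x+\{\lambda\}$ with $\lambda\in s\DR_n\otimes F^2L$. For any
  morphism $f:L\to M$, we have $f(R(x))=f(x)-\{f_{(1)}sx\}$, and hence
  $R(f(R(x)))=R(f(x))$. As in Proposition~\ref{criterion}, this gives
  an extension for which $R:\Gamma_\bullet\to\gamma_\bullet$ is
  natural.

  Conversely, the proof of Proposition~\ref{first} uses only
  Lemma~\ref{primitive} and the bilinearity, commutativity,
  associativity and Leibniz rule of the product. Give $\sy$ weight
  $2$, and the generators that represent the factors weight $1$. All
  the polynomials required then have weight at most $3$, so the proof
  takes place among algebras with $F^4L=0$.
\end{proof}

\end{document}
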